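\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\def\refmark{\par\vskip 2mm\noindent\hangindent=20pt\hangafter=1}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hth}{\hat{\bt}_n}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\LARGE\bf Necessary and Sufficient Conditions for Efficient\\[1mm] Maximum Approximated Likelihood Inference\\[2mm] for Tukey's $g$-and-$h$ Distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\begin{center}{\large\bf Abstract}\end{center}
The maximum approximated likelihood estimator for Tukey's $g$-and-$h$ distribution inverts the defining transformation by linear interpolation between knots. Its efficiency has been known only under unverified regularity conditions, and only when the number of knots grows faster than the square root of the sample size $n$. We remove the regularity conditions and find the exact requirement on the knots. With knots spaced $\delta_n$ apart on $[-b_n,b_n]$, the estimator is efficient at any given parameter value, including those on the boundary $h=0$, if and only if $n\delta_n^4\to0$ and $n\{1-\Phi(b_n)\}\to0$. At the threshold the limit is shifted by an explicit bias that never vanishes. If the knots may be placed freely, efficiency on the whole parameter space is attainable with $K_n$ knots if and only if $K_n/n^{1/4}\to\infty$. The approximated likelihood is shown to be unbounded for every sample, and the results concern its global maximizer with the shape parameters restricted to an expanding set. We also obtain the local powers of the approximated likelihood ratio tests and confidence intervals that are valid uniformly up to the boundary.

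\medskip\noindent
{\bf Some key words:} Approximated likelihood ratio test; Boundary parameter; Interpolation bias; Maximum approximated likelihood estimator; Tukey's $g$-and-$h$ distribution.

\smallskip\noindent
{\bf Short title}: Sharp conditions for the $g$-and-$h$ distribution

\section{Introduction}

A convenient way to model skewness and heavy tails is to transform a normal variable. Tukey's $g$-and-$h$ distribution (Tukey, 1977; Hoaglin, 1985) is the law of $Q_{\bt}(X)$, where $X\sim N(0,1)$,
\[
Q_{\bt}(z)=\xi+\omega\tau_{g,h}(z),\qquad \tau_{g,h}(z)=g^{-1}\{\exp(gz)-1\}\exp(hz^2/2),
\]
and $\bt=(\xi,\omega,g,h)^T$ ranges over $\Omega=\R\times(0,\infty)\times\R\times[0,\infty)$. Expressions at $g=0$ are understood by continuity. The boundary $h=0$ consists of the normal and the shifted log-normal distributions.

The likelihood involves $Q_{\bt}^{-1}$, which in general must be found numerically (Rayner \& MacGillivray, 2002). Xu \& Genton (2015) proposed to interpolate it linearly between $K_n$ knots in an interval $[-b_n,b_n]$ and to maximize the resulting function. Their main theorem states that this maximum approximated likelihood estimator (MALE) has the limiting distribution expected of the maximum likelihood estimator. The method has since been carried over to dependent data (Yan \& Genton, 2019), and testing $h=0$ has been studied further by Bee et al.\ (2021).

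Two questions are left open by that theorem. The first is whether its hypotheses hold. Four of its five conditions concern the sample and the exact likelihood, and they are assumed rather than verified. They are delicate at a log-normal parameter, every neighborhood of which contains densities that vanish on a set of positive probability. The proof also produces a consistent sequence of local maximizers without identifying it with a global one. The second question is how many knots are needed. The fifth condition forces $K_n/(n^{1/2}b_n^2)\to\infty$, and $K_n=\max(1000,n)$ is recommended.

The general theory of approximated likelihoods does not settle these questions. Ogden (2017) and Griebel et al.\ (2019) give sufficient conditions for efficiency in terms of the error in the score, assuming a regular model and a smooth approximation. The interpolated likelihood has kinks. Moreover, the error in the score of one observation is of the order of the knot spacing, so bounding it term by term cannot bring $K_n$ below $n^{1/2}$. Kristensen \& Salani\'e (2017) separate the bias and the variance that an approximation adds to an estimator, and we follow the same principle. For the different problem of interpolating confidence bands, Tsyawo (2026) shows that a grid growing faster than $n^{1/4}$ is sufficient.

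In this paper, we answer both questions. We expand the global maximizer, over an expanding set of shapes, at every point of $\Omega$ and with no assumption on the likelihood. The error in the score oscillates, and only its mean, which is of the order of the squared spacing, affects the estimator. A scaling identity for $\tau_{g,h}$ shows that this mean never vanishes. With equally spaced knots and $b_n$ of the smallest possible order $(\log n)^{1/2}$, the exact requirement is therefore that $K_n$ grow faster than $n^{1/4}(\log n)^{1/2}$, which is the square root of the earlier one. A better placement of the knots removes the logarithm, and no placement improves on $n^{1/4}$. As the expansion allows the true parameter to vary with $n$, it also solves the two problems on local powers and confidence intervals posed in the conclusion of Xu \& Genton (2015).

Section~2 defines the estimator and its interpolation bias. Section~3 states the results on estimation, tests and confidence intervals, and Section~4 concludes. The proofs are in the Appendix.

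\section{Parameter Estimation}

\subsection{The log-density and the score}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. A prime denotes differentiation in $z$, and $\nabla$ denotes differentiation in $\bt$. The density $f_{\bt}$ of $Q_{\bt}(X)$ satisfies
\[
\log f_{\bt}\{Q_{\bt}(z)\}=\varphi_{\bt}(z):=\log\phi(z)-\log Q_{\bt}'(z),
\]
and it is zero outside the range of $Q_{\bt}$. Define
\[
\kappa_{\bt}=Q_{\bt}''/Q_{\bt}',\qquad v_{\bt}=\nabla Q_{\bt}/Q_{\bt}',\qquad s_{\bt}(z)=zv_{\bt}(z)-v_{\bt}'(z).
\]
Then $\varphi_{\bt}'=-(z+\kappa_{\bt})$, and $s_{\bt}(z)$ is the score of the observation $y=Q_{\bt}(z)$. The information matrix $I(\bt)=\int s_{\bt}s_{\bt}^T\phi$ is finite, continuous and positive definite on all of $\Omega$ by Lemma~\ref{tame}.

\subsection{Maximum approximated likelihood estimator}

Take nonrandom knots $-b_n=\sZ_1<\dots<\sZ_{K_n}=b_n$, not necessarily equally spaced, and call the intervals between them cells. Let $\Delta_n(z)$ be the width of the cell containing $z$, with $\Delta_n=0$ outside $[-b_n,b_n]$, and let $\delta_n$ be the largest width. Let $\tilde Q_{\bt}$ be linear on each cell and equal to $Q_{\bt}$ at the knots and outside $[-b_n,b_n]$. For a sample $y_1,\dots,y_n$, the approximated log-likelihood of Xu \& Genton (2015) is
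\[
\tilde L_n(\bt)=\sum_{i=1}^n\varphi_{\bt}\{\tilde Q_{\bt}^{-1}(y_i)\}\quad\text{if all }y_i\in[Q_{\bt}(-b_n),Q_{\bt}(b_n)],
\]
and $\tilde L_n(\bt)=-\infty$ otherwise.

The exact likelihood is already unbounded in the log-normal submodel (Hill, 1963). Proposition~\ref{unb} shows that $\tilde L_n$ is unbounded too, so some restriction is unavoidable. We leave location and scale free and put
\begin{equation}\label{sieve}
\Theta_n=\{\bt\in\Omega:|g|+h\le G_n\},\qquad G_n/\log n\to\infty,\qquad G_n=O(n^{1/4}/\log n).
\end{equation}
Any such sequence $G_n$ is fixed from now on. Every point of $\Omega$ eventually belongs to $\Theta_n$. The MALE $\hth$ is any maximizer of $\tilde L_n$ over $\Theta_n$.

\begin{prop}\label{unb}(Spurious Maxima)
(a) For every sample and every set of knots, $\sup_\Omega\tilde L_n=\infty$.
(b) Suppose that, along a subsequence, some cell meeting $[-3\sqrt{\log n},3\sqrt{\log n}]$ has a width $\Delta$ with $G_n\Delta/\log n\to\infty$. Then the MALE is not consistent at any $\bt_0\in\Omega$.
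\end{prop}

\subsection{The interpolation bias}

At $y=Q_{\bt}(z)$, interpolation replaces $z$ by $\eta_{\bt}(z)$ and changes the log-density by $d_{\bt}(z)$, where
\[
\eta_{\bt}(z)=\tilde Q_{\bt}^{-1}\{Q_{\bt}(z)\},\qquad d_{\bt}(z)=\varphi_{\bt}\{\eta_{\bt}(z)\}-\varphi_{\bt}(z).
\]
The mean error in the score turns out to be $\bb_n(\bt)$, and for equally spaced knots it is close to $\delta_n^2\bb(\bt)$, where
\begin{equation}\label{beta}
\bb_n(\bt)=\int(\nabla d_{\bt}-d_{\bt}s_{\bt})\phi,\qquad
\bb(\bt)=\frac1{12}\int(\nabla\rho_{\bt}-\rho_{\bt}s_{\bt})\phi,\qquad \rho_{\bt}=\kappa_{\bt}(z+\kappa_{\bt}).
\end{equation}
For general knots, the size of $\bb_n$ is controlled by
\[
V_n(c)=\int\Delta_n(z)^2e^{c|z|}\phi(z)\,dz,\qquad c\ge0 .
\]
We use the following conditions, none of which involves the data or the true parameter.

\smallskip\noindent
{\it Condition A}: $n\{1-\Phi(b_n)\}\to0$.\\
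{\it Condition B}: $G_n\delta_n\to0$, and $V_n(0)=O(n^{-a})$ for some $a>0$.\\
{\it Condition C}: $\sqrt n\,V_n(c)\to0$ for every $c\ge0$.

\section{Statistical Inference}

Fix $\bt_0\in\Omega$. Write $I_0=I(\bt_0)$, let $I^{jk}$ be the entries of $I_0^{-1}$, and let $\bZ\sim N_4(\mathbf 0,I_0^{-1})$. Projections are taken in the norm $\|u\|=(u^TI_0u)^{1/2}$. Let $\Pi$ be the identity if $h_0>0$, and the projection onto $\{u:u_4\ge0\}$ if $h_0=0$. In the latter case $(\Pi u)_j=u_j-\min(u_4,0)I^{j4}/I^{44}$. We call the MALE {\it efficient at} $\bt_0$ if, for samples from $f_{\bt_0}$, it exists with probability tending to one and
\[
\sqrt n(\hth-\bt_0)\to\Pi\bZ\quad\text{in distribution}.
\]
This is the conclusion of Theorem~1 of Xu \& Genton (2015), in both of its cases.

\subsection{Asymptotic properties of $\hth$}

Our first theorem allows the true parameter $\bt_n=(\xi_n,\omega_n,g_n,h_n)^T\in\Omega$ to depend on $n$. Write $y_i=Q_{\bt_n}(X_i)$ with $X_i$ independent $N(0,1)$, and put
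\[
\bZ_n=n^{-1/2}I_0^{-1}\sum_{i=1}^ns_{\bt_n}(X_i).
\]
Let $\Pi_n$ be the projection onto $\{u:u_4\ge-\sqrt n\,h_n\}$.

\begin{theo}\label{main}(Asymptotic Expansion)
Let $\bt_n\to\bt_0\in\Omega$. Under Conditions A and B, the MALE exists with probability tending to one, $\bZ_n\to\bZ$ in distribution, and
\[
\sqrt n(\hth-\bt_n)=\Pi_n\{\bZ_n+\sqrt n\,I_0^{-1}\bb_n(\bt_n)\}+o_p\{1+\sqrt n\,|\bb_n(\bt_n)|\}.
\]
The exact maximum likelihood estimator over $\Theta_n$ satisfies the same statement with $\bb_n=\mathbf 0$. If Condition C also holds, the two estimators differ by $o_p(n^{-1/2})$.
\end{theo}

The next theorem is our main result. Part (a) holds at each single parameter value and for arbitrary sequences $b_n$ and $K_n$.

\begin{theo}\label{equal}(Equally Spaced Knots)
Let the knots be equally spaced, so that $\delta_n=2b_n/(K_n-1)$, and let $\bt_0\in\Omega$ be the true value. Then $\bb(\bt_0)\ne\mathbf0$, and:
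\begin{enumerate}
\item[(a)] The MALE is efficient at $\bt_0$ if and only if $n\{1-\Phi(b_n)\}\to0$ and $n\delta_n^4\to0$.
\item[(b)] If Condition A holds and $\sqrt n\,\delta_n^2\to\lambda<\infty$, then
\[
\sqrt n(\hth-\bt_0)\to\Pi\{\bZ+\lambda I_0^{-1}\bb(\bt_0)\}\quad\text{in distribution}.
\]
\item[(c)] If Conditions A and B hold and $\sqrt n\,\delta_n^2\to\infty$, then $\delta_n^{-2}(\hth-\bt_0)$ converges in probability to $\Pi\{I_0^{-1}\bb(\bt_0)\}\ne\mathbf0$.
\end{enumerate}
\end{theo}

Condition A holds for $b_n=\sqrt{2\log n}$. It fails for any fixed $b_n$, but this has no practical effect on the customary choice $b_n=10$, since $1-\Phi(10)<10^{-23}$. Equal spacing puts many knots where there are few observations, so it is natural to ask how much another placement can save.

\begin{theo}\label{free}(Optimal Number of Knots)
\begin{enumerate}
\item[(a)] If $G_n\delta_n\to0$, the MALE is efficient at every $\bt_0\in\Omega$ if and only if Conditions A and C hold.
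\item[(b)] For any knots, efficiency at a single point $(0,1,g,0)^T$ with $g\neq0$ implies $K_n/n^{1/4}\to\infty$.
\item[(c)] Let $K_n/n^{1/4}\to\infty$, take $b_n=\sqrt{2\log n}$, and let the points $\arctan\sZ_k$ be equally spaced. Then $G_n\delta_n\to0$, Conditions A--C hold, and the MALE is efficient at every $\bt_0\in\Omega$.
\end{enumerate}
\end{theo}

\subsection{Tests and confidence intervals}

Let $\Omega_0\subset\Omega$ be the set defined by one of the hypotheses $H_0^{(1)}:g=0$, $H_0^{(2)}:h=0$ and $H_0^{(3)}:g=h=0$. The approximated likelihood ratio statistic is
\[
D_n=2\Big\{\sup_{\Theta_n}\tilde L_n-\sup_{\Theta_n\cap\Omega_0}\tilde L_n\Big\}.
\]
For confidence intervals we use an idea of Ketz (2018): one unconstrained Newton step from a constrained estimator restores normality near a boundary. Put
\[
\check{\bt}_n=\hth+n^{-1}I(\hth)^{-1}\sum_{i=1}^ns_{\hth}\{\tilde Q_{\hth}^{-1}(y_i)\}.
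\]
This needs no exact inversion of $Q_{\bt}$.

\begin{theo}\label{tests}(Local Powers and Uniform Coverage) Assume Conditions A and B.
\begin{enumerate}
\item[(a)] Let $\bt_0\in\Omega_0$, $\bt_n=\bt_0+t/\sqrt n\in\Omega$ and $\sqrt n\,\bb_n(\bt_0)\to\bar{\bb}\in\R^4$. Put $\mu=t+I_0^{-1}\bar{\bb}$. With $N_1,N_2$ independent $N(0,1)$, define
\[
D^{(1)}=\big(N_1+\mu_3/\sqrt{I^{33}}\big)^2,\qquad D^{(2)}=\big\{\max\big(0,N_2+\mu_4/\sqrt{I^{44}}\big)\big\}^2,
\]
and $D^{(3)}=D^{(1)}+D^{(2)}$. Then the statistic $D_n$ for $H_0^{(j)}$ converges in distribution to $D^{(j)}$.
\item[(b)] Under Condition C, $\sqrt n(\check{\bt}_n-\bt_n)\to\bZ$ in distribution whenever $\bt_n\to\bt_0\in\Omega$. Hence, for $j=1,\dots,4$, the coverage of the interval
\[
\check\theta_{n,j}\pm\Phi^{-1}(1-\alpha/2)\big[\{I(\hth)^{-1}\}_{jj}/n\big]^{1/2}
\]
tends to $1-\alpha$ uniformly on compact subsets of $\Omega$, including those that meet $h=0$.
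\end{enumerate}
\end{theo}

For $\mu=\mathbf0$, part (a) gives the limits $\chi^2_1$, $0.5\chi^2_0+0.5\chi^2_1$ and $0.5\chi^2_1+0.5\chi^2_2$ in Theorem~2 of Xu \& Genton (2015), now under Conditions A--C alone.

The effect of a coarse grid is explicit at the standard normal distribution. There
\[
s_{\bt_0}(z)=\{z,\ z^2-1,\ (z^3-2z)/2,\ (z^4-3z^2)/2\}^T,\qquad \bb(\bt_0)=(0,0,0,1/4)^T,
\]
so that $I^{33}=2/3$ and $I^{44}=1/6$. With equally spaced knots and $\sqrt n\,\delta_n^2\to\lambda$, the test of $h=0$ at nominal level $\alpha<1/2$ rejects with limiting probability
\[
1-\Phi\{\Phi^{-1}(1-\alpha)-\lambda/\sqrt{96}\}.
\]
Thus too few knots produce false evidence of heavy tails. For $n=10^6$, $b_n=10$ and $K_n=1000$, the shift $\sqrt n\,\delta_n^2/\sqrt{96}$ is only about $0.04$.

\section{Conclusion}

We have determined when maximum approximated likelihood inference for Tukey's $g$-and-$h$ distribution is efficient. No regularity conditions are needed, and the critical number of knots is $n^{1/4}$. For equally spaced knots the conditions are necessary and sufficient at each parameter value.

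Our results are first-order ones, and they do not explain the finite sample conservativeness of the test of $h=0$ reported by Xu \& Genton (2015). We have also not determined the fastest growth of $G_n$ that could be allowed in (\ref{sieve}) for very fine grids. It would be useful to know whether the same threshold applies to dependent data.

\section*{Appendix: Technical Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelem}{A.\arabic{lem}}

The letters $C$ and $c$ denote positive constants, and $W=W(z)$ denotes a function $Ce^{c|z|}$. All three may change from line to line, but they do not depend on $n$ or on the knots. A function of $(\bt,z)$ is called {\it tame} if it and each of its partial derivatives are bounded by some $W(z)$, locally uniformly in $\bt\in\Omega$. Sums, products and derivatives of tame functions are tame. We often drop the subscript $\bt$.

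Let $m(z)=\int_0^ze^{-gt}dt$, so that $zm\ge0$ and $m'=1-gm$. Direct calculation gives
\begin{equation}\label{form}
\begin{gathered}
\tau_{g,h}=me^{gz+hz^2/2},\qquad \tau_{g,h}'=(1+hzm)e^{gz+hz^2/2},\qquad \kappa=hz+\frac{g+h(z+m)}{1+hzm},\\
v=\frac{1}{1+hzm}\Big(\omega^{-1}e^{-gz-hz^2/2},\ \omega^{-1}m,\ \int_0^zm(t)\,dt,\ \tfrac12z^2m\Big)^T .
\end{gathered}
\end{equation}
Since $|m|\le|z|\max(1,e^{-gz})\le|z|+|g|zm$, we have on all of $\Omega$
\begin{equation}\label{kap}
|\kappa(z)|\le|g|+3h|z|,\qquad \varphi(z)\le g^2/2-\log\omega .
\end{equation}

\begin{lem}\label{tame}
The functions $\varphi,\kappa,\rho,v$ and $s$ are tame. The matrix $I(\bt)$ is continuous and positive definite on $\Omega$, and
\[
\int s\,\phi=\mathbf0,\qquad\int(\nabla s-s'v^T)\phi=-I(\bt).
\]
Moreover, $\bb(\bt)=(0,0,0,1/4)^T$ if $g=h=0$, and otherwise
\begin{equation}\label{scale}
(0,\omega,g,2h)\,\bb(\bt)=\frac16\int\kappa^2\phi>0 .
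\end{equation}
\end{lem}

\begin{proof}
Tameness follows from (\ref{form}), because $h\ge0$ and $1+hzm\ge1$. It implies that $I$ is finite and continuous. As $s\phi=-(v\phi)'$, every locally Lipschitz $F$ with $|F|+|F'|\le W$ satisfies
\begin{equation}\label{stein}
\int Fs\,\phi=\int F'v\,\phi .
\end{equation}
Taking $F=1$ gives $\int s\phi=\mathbf0$ for all $\bt$, and so $\int\nabla s\,\phi=0$. Taking the components of $s$ for $F$ gives $\int s'v^T\phi=I$.

If $u^Ts\equiv0$, then $u^Tv\phi$ is constant, and the constant is zero by tameness. Thus $u^T\nabla Q\equiv0$. The components of $\nabla Q$ have the leading terms $1$, $z$, $\omega z^2/2$ and $\omega z^3/2$ at $z=0$, so $u=\mathbf0$.

For (\ref{scale}), note that the parameter $(\xi,t\omega,tg,t^2h)^T$ corresponds to the transformation $z\mapsto Q_{\bt}(tz)$. Differentiating at $t=1$ shows that $e=(0,\omega,g,2h)^T$ satisfies $e^Tv=z$ and $e^T\nabla\kappa=\kappa+z\kappa'$. By (\ref{stein}),
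\[
12\,e^T\bb=\int\{(z+2\kappa)(\kappa+z\kappa')-z\rho'\}\phi=2\int\kappa^2\phi,
\]
since $\rho'=\kappa+(z+2\kappa)\kappa'$. The last integral is zero only if $Q$ is affine, that is, if $g=h=0$. In that case $\rho=0$ and $\nabla\rho=z\nabla\kappa=(0,0,z,3z^2)^T$.
\end{proof}

Put $q_n(z)=(z-\sZ_k)(\sZ_{k+1}-z)/2$ on the $k$th cell, and $q_n=0$ outside $[-b_n,b_n]$. This function is $\delta_n$-Lipschitz, is at most $\Delta_n^2/8$, and has mean $\Delta_n^2/12$ on each cell.

\begin{lem}\label{interp}
Let $\delta_n\le1$. Away from the knots, and locally uniformly in $\bt\in\Omega$,
\[
|\eta-z|+|\nabla^2d|\le Wq_n,\qquad |d-q_n\rho|+|\nabla d-q_n\nabla\rho|\le W\Delta_nq_n,\qquad |d'|\le W\Delta_n .
\]
Consequently, locally uniformly, $|\bb_n|\le CV_n(c)$ for some $c$, and $|\nabla\bb_n|\le C\delta_n^2$. For equally spaced knots with $\delta_n\to0$ and $b_n\to\infty$, we have $\bb_n/\delta_n^2\to\bb$.
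\end{lem}

\begin{proof}
Work on one cell, of width $\Delta$. If a smooth real function $F$ vanishes at both ends, Rolle's theorem gives
\begin{equation}\label{rolle}
F(z)=-q_n(z)F''(z^*)\ \text{ for some $z^*$ in the cell},\qquad |F'|\le\Delta\max|F''| .
\end{equation}
This applies to $\eta-z$, to $d$, and to the components of their $\bt$-derivatives. The function $p=\eta'$ is $Q'$ divided by its mean over the cell. Hence
\[
\eta''=\kappa p,\qquad \frac1{p(z)}=\frac1\Delta\int_{\sZ_k}^{\sZ_{k+1}}\exp\Big(\int_z^t\kappa\Big)dt .
\]
By (\ref{kap}), the exponential lies between $1/W$ and $W$. As $\kappa$ is tame, $p-1$ and its $\bt$-derivatives of order at most two are $O(W\Delta)$. By integration, the same holds for $\eta-z$. Since $\varphi'\kappa=-\rho$ and
\[
d''=\varphi''(\eta)p^2+\varphi'(\eta)\kappa p-\varphi''(z),
\]
it also holds for $d''+\rho$. The displayed bounds now follow from (\ref{rolle}), and the bounds on $\bb_n$ follow from (\ref{beta}).

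For equal spacing, $\bb_n=\int q_n(\nabla\rho-\rho s)\phi+O(\delta_n^3)$. The function $(\nabla\rho-\rho s)\phi$ has an integrable derivative, so replacing $q_n$ by its mean on each cell costs another $O(\delta_n^3)$.
\end{proof}

Let $\tilde f_{\bt}(y)=\exp[\varphi_{\bt}\{\tilde Q_{\bt}^{-1}(y)\}]$ on the range of $Q_{\bt}$, and $\tilde f_{\bt}=0$ elsewhere. Define
\[
L_n(\bt)=\sum_{i=1}^n\log f_{\bt}(y_i),\qquad L_n^*(\bt)=\sum_{i=1}^n\log\tilde f_{\bt}(y_i).
\]
Then $\tilde L_n(\bt)$ is either $L_n^*(\bt)$ or $-\infty$. The next two lemmas describe $L_n^*$ near the true value $\bt_n\to\bt_0$ and away from it. They include $L_n$ as the case $\tilde Q=Q$, $\Delta_n\equiv0$. Put
\[
B_n(a)=\{\bt\in\Omega:|\bt-\bt_n|\le n^{-a}\},\qquad w_n=\bZ_n+\sqrt n\,I_0^{-1}\bb_n(\bt_n).
\]

\begin{lem}\label{local}
Let $\delta_n\to0$ and $0<a<1/2$. Then $\bZ_n\to\bZ$ in distribution and, uniformly over $\bt=\bt_n+u/\sqrt n\in B_n(a)$,
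\begin{equation}\label{lan}
L_n^*(\bt)-L_n^*(\bt_n)=\tfrac12\|w_n\|^2-\tfrac12\|u-w_n\|^2+o_p(1)(1+|u|^2).
\end{equation}
Under Condition A, $\tilde L_n=L_n^*$ on $B_n(a)$ with probability tending to one. If Condition A fails, the probability that $\tilde L_n\equiv-\infty$ on $B_n(a)$ does not tend to zero.
\end{lem}

\begin{proof}
Let $T_n=2\sqrt{\log n}$. We work on the event $\max_i|X_i|\le T_n$, whose probability tends to one. Note that $W(T_n+1)=n^{o(1)}$.

For $|x|\le T_n$ and $\bt\in B_n(a)$, consider the segment $\bt(t)$, $0\le t\le1$, from $\bt_n$ to $\bt$, and the equation $d\zeta/dt=-v_{\bt(t)}(\zeta)^T(\bt-\bt_n)$ with $\zeta(0)=x$. Its solution keeps $Q_{\bt(t)}(\zeta)$ constant. While it is within distance one of $x$, its speed is at most $W(x)n^{-a}=o(1)$. Therefore $\zeta_{\bt}(x)=Q_{\bt}^{-1}\{Q_{\bt_n}(x)\}$ exists for large $n$, and
\begin{equation}\label{zeta}
\nabla\zeta_{\bt}=-v_{\bt}(\zeta_{\bt}),\qquad|\zeta_{\bt}(x)-x|\le W(x)|\bt-\bt_n|\le n^{-a+o(1)} .
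\end{equation}

{\it The range of the knots.} We have $\tilde L_n(\bt)=L_n^*(\bt)$ exactly when all $|\zeta_{\bt}(X_i)|\le b_n$. This is automatic if $b_n>T_n+1$. Uniformly in $0\le b\le T_n+1$,
\[
1-\Phi(b\pm1/\log n)=\{1+o(1)\}\{1-\Phi(b)\}.
\]
So, along indices with $b_n\le T_n+1$, Condition A gives $\max_i|X_i|\le b_n-1/\log n$ with probability tending to one. If Condition A fails, then along a subsequence $\max_iX_i>b_n+1/\log n$ with probability bounded away from zero. Both claims about $\tilde L_n$ follow from (\ref{zeta}).

{\it The exact likelihood.} We have $\log f_{\bt}(y_i)=\varphi_{\bt}\{\zeta_{\bt}(X_i)\}$. By (\ref{zeta}) and tameness, its $\bt$-derivatives of order up to three are bounded by $W(X_i)$ on $B_n(a)$. Its gradient and Hessian at $\bt_n$ are $s$ and $\nabla s-s'v^T$, evaluated at $(\bt_n,X_i)$. Lemma~\ref{tame} and Chebyshev's inequality give, uniformly on $B_n(a)$,
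\begin{equation}\label{score}
n^{-1/2}\nabla L_n(\bt)=I_0\bZ_n-\{I_0+o_p(1)\}u .
\end{equation}
Also $\bZ_n\to\bZ$ in distribution, because $s_{\bt_n}\to s_{\bt_0}$ in $L^2(\phi)$ and these functions have mean zero.

{\it The mean of the error.} Write $L_n^*(\bt)-L_n(\bt)=\sum_i\psi_{\bt}(X_i)$, where
\[
\psi_{\bt}(x)=d_{\bt}\{\zeta_{\bt}(x)\}\,1(|x|\le T_n).
\]
The function $d$ is continuous across the knots. By Lemma~\ref{interp}, $\psi_{\bt}(x)$ is therefore Lipschitz in $\bt$ with constant $\delta_nW(x)$. For each $\bt$ it is differentiable at all but finitely many $x$. By dominated convergence, $M_n(\bt)=\int\psi_{\bt}\phi$ has gradient
\[
\nabla M_n(\bt)=\int_{|x|\le T_n}(\nabla d-d'v)\{\zeta_{\bt}(x)\}\,\phi(x)\,dx .
\]
Substitute $z=\zeta_{\bt}(x)$. Then
\[
\phi(x)\,dx=(f_{\bt_n}/f_{\bt})\{Q_{\bt}(z)\}\,\phi(z)\,dz=\{1+O(W|\bt-\bt_n|)\}\,\phi(z)\,dz .
\]
The new range of integration contains $[1-T_n,T_n-1]$, outside which $W\phi$ has integral $O(n^{-1})$. By (\ref{stein}), $\int(\nabla d-d'v)\phi=\bb_n(\bt)$. Using also $|\nabla\bb_n|\le C\delta_n^2$, we obtain $\nabla M_n(\bt)=\bb_n(\bt_n)+O(\delta_n|\bt-\bt_n|+n^{-1})$. Hence
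\begin{equation}\label{mean}
n\{M_n(\bt)-M_n(\bt_n)\}=\sqrt n\,u^T\bb_n(\bt_n)+o(1)(1+|u|^2).
\end{equation}

{\it The fluctuation of the error.} Let $E_n(u)$ be the centered sum of the variables $(\psi_{\bt}-\psi_{\bt_n})(X_i)$. We use the following maximal inequality (van der Vaart, 1998, Example 19.7 and Corollary 19.35). If $\psi_{\bt}(x)$ is Lipschitz in $\bt\in\R^4$ with constant $\Lambda(x)$, the supremum of such a centered sum over $|\bt-\bt_n|\le r$ has mean at most $C\sqrt n\,r\{E\Lambda(X_1)^2\}^{1/2}$. Here it gives $E\sup_{|u|\le2^j}|E_n(u)|\le C\delta_n2^j$, and so
\[
E\sup_u\frac{|E_n(u)|}{1+|u|^2}\le C\delta_n\sum_{j\ge0}2^{-j}\to0 .
\]
Together with (\ref{score}) and (\ref{mean}), this proves (\ref{lan}).
\end{proof}

\begin{lem}\label{global}
Let $G_n\delta_n\to0$ and $r_n=\max\{V_n(0)^{1/10},n^{-1/20}\}$. There is $c>0$ such that, with probability tending to one,
\[
\sup\{L_n^*(\bt):\bt\in\Theta_n,\ |\bt-\bt_n|\ge r_n\}\le L_n^*(\bt_n)-cnr_n^2 .
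\]
\end{lem}

\begin{proof}
Put $G=1+G_n$, $A=n^{4/5}$ and $\epsilon_n=V_n(0)^{1/2}\le\delta_n$. Then $r_n\to0$ and $\epsilon_n^{1/2}=o(r_n^2)$. Take $n$ so large that $G\le n^{1/4}$ and $G\delta_n\le1$. All constants in this proof are uniform over $\bt\in\Theta_n$.

{\it Step 1: two bounds on $\tilde f_{\bt}$.} Let $\gamma=1+|g|+h$ and $y=Q_{\bt}(z)$. By (\ref{kap}),
\[
|d(z)|\le3\gamma\Delta_n(z)(1+|z|)\le3(1+|z|).
\]
Since $\tilde f_{\bt}(y)=f_{\bt}(y)e^{d(z)}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{l1}
\int|\tilde f_{\bt}-f_{\bt}|=\int|e^d-1|\phi\le C\gamma\epsilon_n .
\end{equation}
By (\ref{form}), $Q'(z)\ge\omega e^{-|gz|}$ and $|y-\xi|\le|m|Q'(z)\le|z|e^{|gz|}Q'(z)$. Therefore
\begin{equation}\label{env}
\tilde f_{\bt}(y)\le\frac{\exp(CG^2-z^2/4)}{\max(\omega,|y-\xi|)} .
\end{equation}

{\it Step 2: extreme locations and scales.} With probability tending to one,
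\[
\max_i|y_i|\le R:=n^C,\qquad\min_{i\ne j}|y_i-y_j|>2n^{-3},
\]
and
\[
L_n(\bt_n)\ge-Cn,\qquad |L_n^*(\bt_n)-L_n(\bt_n)|\le n\epsilon_n^{1/2}.
\]
These follow, in order, from $\max_i|X_i|\le T_n$, the boundedness of $f_{\bt_n}$, the law of large numbers, and Markov's inequality with $\int|d_{\bt_n}|\phi\le C\epsilon_n$.

If $\omega>e^A$ or $|\xi|>e^A$, then (\ref{env}) gives $L_n^*(\bt)\le-nA/2$. Suppose instead that $t=\log(1/\omega)>A$. All observations but at most one satisfy $|y_i-\xi|\ge n^{-3}$. For these, either $\tilde f_{\bt}(y_i)=0$, or $y_i=Q_{\bt}(z)$ with
\[
n^{-3}e^t\le|\tau_{g,h}(z)|\le\exp\{CG(1+z^2)\},
\]
which forces $z^2\ge ct/G$. As $t/G\ge n^{11/20}$ and $G^2\le n^{1/2}$, (\ref{env}) gives $\log\tilde f_{\bt}(y_i)\le-ct/G$. The remaining observation contributes at most $2t$. Thus $L_n^*(\bt)\le-cn^{31/20}$. It remains to consider the convex set
\[
\mathcal B=\{\bt\in\Theta_n:|\xi|\le e^A,\ e^{-A}\le\omega\le e^A\}.
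\]

{\it Step 3: $\tilde f_{\bt}(y)$ is $e^{CA}$-Lipschitz on $\mathcal B$, uniformly in $y$.} First let $h>0$, so that $Q_{\bt}$ maps onto $\R$, and write $y=Q_{\bt}(z)$. The local Lipschitz constant of $\bt\mapsto\log\tilde f_{\bt}(y)$ is at most
\[
|\nabla\varphi|+|\varphi'|\,|\nabla\tilde Q|/\tilde Q',
\]
evaluated at $\eta(z)$, with the smaller one-sided slope at a knot. On a cell, $\nabla\tilde Q$ is an average of values of $vQ'$, and $\tilde Q'$ is an average of values of $Q'$. By (\ref{kap}), $Q'$ varies there by a factor of at most $e^{C(1+|z|)}$. By (\ref{form}), each of $|\nabla\varphi|$, $|\varphi'|$ and $|v|$ is at most $(1+\omega^{-1})e^{CG(1+|z|)}$. Multiplying by (\ref{env}) gives the Lipschitz constant $(1+\omega^{-1})^3e^{CG^2}\le e^{CA}$.

The bound extends to $h=0$ by continuity of $\bt\mapsto\tilde f_{\bt}(y)$. Continuity is clear if $y$ lies in the range of $Q_{\bt}$. If it does not, then $|Q_{\bt'}^{-1}(y)|\to\infty$ as $\bt'\to\bt$ with $h'>0$, and $\tilde f_{\bt'}(y)\to0$ by (\ref{env}).

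{\it Step 4: separation.} For all $\bt\in\Omega$ and large $n$,
\begin{equation}\label{sep}
\int|f_{\bt}-f_{\bt_n}|\ge c\min(1,|\bt-\bt_n|).
\end{equation}
Indeed, the quantiles $a_j=Q_{\bt}(j)$, $j=-1,0,1,2$, determine $\bt$ smoothly through the letter-value identities
\[
\xi=a_0,\qquad e^g=\frac{a_1-a_0}{a_0-a_{-1}},\qquad(1+e^g)e^{3h/2}=\frac{a_2-a_0}{a_1-a_0},\qquad\omega=\frac{a_1-a_0}{\tau_{g,h}(1)} .
\]
If the left side of (\ref{sep}) is a small number $t$, the distribution functions differ by at most $t$. Hence $|a_j-Q_{\bt_n}(j)|\le Ct$, and so $|\bt-\bt_n|\le Ct$.

{\it Step 5: a union bound.} We use the bracketing argument familiar from Wong \& Shen (1995). By Step 3, the set $\{\bt\in\mathcal B:|\bt-\bt_n|\ge r_n\}$ contains at most $e^{CA}$ points $\bt^j$ such that every $\tilde f_{\bt}$ from this set is bounded on $[-R,R]$ by one of the functions
\[
\bar f_j=\tilde f_{\bt^j}+(2Rn^2)^{-1}1_{[-R,R]} .
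\]
Two densities satisfy $\int\sqrt{f_1f_2}\le1-(\int|f_1-f_2|)^2/8$. With (\ref{l1}), (\ref{sep}) and the Cauchy--Schwarz inequality, this gives
\[
\int(\bar f_jf_{\bt_n})^{1/2}\le1-c\min(1,|\bt^j-\bt_n|^2)+C(\gamma_j\epsilon_n)^{1/2}+n^{-1},
\]
where $\gamma_j$ is the value of $\gamma$ at $\bt^j$. If $|\bt^j-\bt_n|\le1$, then $\gamma_j\le C$. Otherwise we use $\gamma_j\epsilon_n\le G\delta_n\to0$. In both cases the right side is at most $1-c_1r_n^2$ for large $n$, with $c_1>0$. Markov's inequality for the square root of the likelihood ratio yields
\[
P\Big\{\max_j\sum_{i=1}^n\log\bar f_j(y_i)\ge L_n(\bt_n)-c_1nr_n^2\Big\}\le\exp(CA-c_1nr_n^2/2).
\]
This tends to zero since $nr_n^2\ge n^{9/10}$. Finally, $L_n(\bt_n)=L_n^*(\bt_n)+o_p(nr_n^2)$ by Step 2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unb}]
Take a cell of width $\Delta$ and a point $z_0$ in it. We assume that $z_0$ is in its left half; the other case is symmetric, with $g<0$. Let $l=\min(1,\Delta/4)$, and let $R>0$ be at least the range of the sample. For $h=0$ and $g\ge1/\Delta$, choose $\xi$ and $\omega$ so that $\tilde Q(z_0)=\min_iy_i$ and $\tilde Q$ has slope $R/l$ on the cell.

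All the points $\tilde z_i=\tilde Q^{-1}(y_i)$ then lie in $[z_0,z_0+l]$, at distance at least $\Delta/4$ from the right end of the cell. Since $Q'(z)=\omega e^{gz}$,
\[
Q'(\tilde z_i)\le\frac Rl\,\frac{g\Delta e^{-g\Delta/4}}{1-e^{-g\Delta}}\le C\,\frac Rl\,e^{-g\Delta/8}.
\]
Therefore
\[
n^{-1}\tilde L_n(\bt)\ge g\Delta/8-(|z_0|+1)^2/2-\log(R/l)-C .
\]
Letting $g\to\infty$ proves (a). For (b), take $g=G_n$ and $|z_0|\le3\sqrt{\log n}$. We have $l\ge1/n$, and we may take $R=n^C$ with probability tending to one. The lower bound then tends to infinity. By (\ref{kap}), $n^{-1}\tilde L_n$ is bounded above near $\bt_0$, so no maximizer lies there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{interp} and the Cauchy--Schwarz inequality,
\[
|\bb_n(\bt_n)|\le CV_n(c)\le CV_n(0)^{1/2}.
\]
By Condition B, we can therefore choose $a\in(0,1/2)$ so that $r_n$ and $|\bb_n(\bt_n)|$ are $o(n^{-a})$. With probability tending to one, Lemmas~\ref{local} and \ref{global} show that $\tilde L_n=L_n^*$ on $B_n(a)$, and that $\tilde L_n<\tilde L_n(\bt_n)$ on $\Theta_n\setminus B_n(a)$. The set $B_n(a)$ is compact and $L_n^*$ is continuous on it. So a maximizer exists, and every maximizer lies in $B_n(a)$.

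The rest is the projection argument of Chernoff (1954) and Self \& Liang (1987). Let $\hat u=\sqrt n(\hth-\bt_n)$ and $u^*=\Pi_nw_n$. As $\|u^*\|\le\|w_n\|$, the point $\bt_n+u^*/\sqrt n$ lies in $B_n(a)$ with probability tending to one. Projection onto a convex set gives
\[
\|\hat u-w_n\|^2-\|u^*-w_n\|^2\ge\|\hat u-u^*\|^2 .
\]
Comparing (\ref{lan}) at $\hat u$ and at $u^*$, we find
\begin{equation}\label{proj}
\|\hat u-u^*\|^2\le o_p(1)(1+|\hat u|^2+|u^*|^2),\qquad\text{so that}\qquad\hat u=u^*+o_p(1+|w_n|).
\end{equation}
This is the stated expansion. The same proof with $\tilde Q=Q$ applies to $L_n$. Under Condition C, $\sqrt n\,\bb_n(\bt_n)\to\mathbf0$, and both normalized estimators equal $\Pi_n\bZ_n+o_p(1)$.
\end{proof}

The converse statements rest on the following local lemma, in which $\bt_n=\bt_0$.

\begin{lem}\label{nec}
Let $\delta_n\to0$. Suppose that, with probability tending to one, $\hth$ maximizes $\tilde L_n$ over $B_n(1/4)$ with a finite value. If $\sqrt n(\hth-\bt_0)\to\Pi\bZ$ in distribution, then Condition A holds and $\sqrt n\,\bb_n(\bt_0)\to\mathbf0$.
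\end{lem}

\begin{proof}
Condition A follows from Lemma~\ref{local}, so (\ref{lan}) holds for $\tilde L_n$. The vector $\hat u=\sqrt n(\hth-\bt_0)$ is $O_p(1)$, and $\hat u_4>1$ with probability bounded away from zero. On that event we may compare $\hat u$ with $\hat u\pm e_j$, where $e_j$ is the $j$th unit vector. By (\ref{lan}), this gives $\pm\sqrt n\,e_j^T\bb_n(\bt_0)\le O_p(1)$. The left side is nonrandom, so $\sqrt n\,\bb_n(\bt_0)$ is bounded.

Let $\bar{\bb}$ be its limit along a subsequence. The argument for (\ref{proj}) shows that $\hat u\to\Pi(\bZ+I_0^{-1}\bar{\bb})$ in distribution along it. On the half-space $\{u_4>0\}$, this law and that of $\Pi\bZ$ coincide with normal laws of the same covariance and of means $I_0^{-1}\bar{\bb}$ and $\mathbf0$. They can agree only if $\bar{\bb}=\mathbf0$.
\end{proof}

An efficient MALE satisfies the hypotheses on $\hth$ in this lemma. Its value is finite because $\tilde L_n>-\infty$ when $\omega$ is large.

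\begin{proof}[Proof of Theorem~\ref{equal}]
By Lemma~\ref{tame}, there is a vector $e$ with $e^T\bb(\bt_0)>0$, and with $e_4\ge0$. Hence $\bb(\bt_0)\neq\mathbf0$ and $\Pi\{I_0^{-1}\bb(\bt_0)\}\ne\mathbf0$.

We have $V_n(0)\le\delta_n^2$, so $\sqrt n\,\delta_n^2=O(1)$ implies Condition B by (\ref{sieve}). Condition A implies $b_n\to\infty$. Parts (b) and (c), and sufficiency in (a), now follow from Theorem~\ref{main} and the limit $\bb_n/\delta_n^2\to\bb$ of Lemma~\ref{interp}. For $h_0>0$, note that $\Pi_nw_n=w_n$ with probability tending to one.

Conversely, let the MALE be efficient at $\bt_0$. Since $G_n/\log n\to\infty$, Proposition~\ref{unb}(b), applied to a cell containing zero, shows that $\delta_n\to0$. Lemma~\ref{nec} then gives Condition A and $\sqrt n\,\delta_n^2\{\bb(\bt_0)+o(1)\}\to\mathbf0$. Thus $n\delta_n^4\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
We first show that, if $\delta_n\to0$ and $\bt_0=(0,1,g,0)^T$ with $g\ne0$, then for large $n$
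\begin{equation}\label{logn}
|\bb_n(\bt_0)|\ge c\int q_n(z)(z+g)^2\phi(z+g)\,dz .
\end{equation}
Put $x=z+g$ and $w=z-\eta(z)$. Here $\varphi=-x^2/2+\text{const}$, so $d=w(x-w/2)$. The first component of $s\phi$ is $e^{g^2/2}x\phi(x)$. By (\ref{rolle}) and $\eta''=gp$, we have $w=gq_np^*$, where $p^*=p(z^*)\in[1/2,2]$ for large $n$. As $d$ does not depend on $\xi$, the first component $\beta_{n,1}$ of $\bb_n(\bt_0)$ satisfies
\[
-g^{-1}e^{-g^2/2}\beta_{n,1}=\int p^*q_n\,x(x-w/2)\phi(x)\,dz\ge\int q_n(x^2/4-C\Delta_n^4)\phi(x)\,dz,
\]
where we used $x(x-w/2)\ge x^2/2-w^2/8$. On every cell,
\[
\int q_n\Delta_n^4\phi(x)\,dz\le C\delta_n^2\int q_nx^2\phi(x)\,dz .
\]
This is clear if $|x|\ge1$ on the cell. Otherwise $\phi(x)$ is bounded above and below there, while $\int q_n=\Delta^3/12$ and $\int q_nx^2\ge\Delta^5/240$. This proves (\ref{logn}).

(a) Sufficiency follows from Theorem~\ref{main}. For necessity, Lemma~\ref{nec} gives Condition A and shows that the right side of (\ref{logn}) is $o(n^{-1/2})$ for every $g\ne0$. Given $c\ge0$, take $g=c+1$. Then
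\[
e^{(c+1)|z|}\phi(z)\le C\{(z+g)^2\phi(z+g)+(z-g)^2\phi(z-g)\}.
\]
Also $V_n(c)\le C\int q_ne^{(c+1)|z|}\phi$, because $q_n$ has mean $\Delta_n^2/12$ on a cell and $\phi$ varies there by a factor of at most $Ce^{|z|}$. Condition C follows.

(b) By Proposition~\ref{unb}(b), the largest width of a cell meeting $[-3\sqrt{\log n},3\sqrt{\log n}]$ tends to zero. Subdivide the other cells so that $\delta_n\to0$. By (\ref{zeta}), with probability tending to one this leaves $\tilde L_n$ unchanged on $B_n(1/4)$. So Lemma~\ref{nec} and (\ref{logn}) apply to the refined knots, and in particular $b_n\to\infty$.

For large $n$, the cells meeting $[1-g,2-g]$ were not subdivided. There are at most $K_n$ of them, and their widths add up to at least one. By Jensen's inequality, the cubes of their widths add up to at least $K_n^{-2}$. The right side of (\ref{logn}) is therefore at least $cK_n^{-2}$, and so $\sqrt n\,K_n^{-2}\to0$.

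(c) Condition A follows from $1-\Phi(b)\le\phi(b)/b$. By the mean value theorem, the width of a cell is at most $\pi(1+\max z^2)/(K_n-1)$, the maximum being over that cell. Hence $\delta_n=O(K_n^{-1}\log n)$, and $G_n\delta_n\to0$ by (\ref{sieve}). It follows that $\Delta_n(z)\le C(1+z^2)/K_n$, and so $V_n(c)=O(K_n^{-2})=o(n^{-1/2})$ for every $c$. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tests}]
(a) By Lemma~\ref{interp}, $\sqrt n\,\bb_n(\bt_n)\to\bar{\bb}$, so $w_n+t\to\bZ+\mu$ in distribution. By (\ref{lan}), $\tilde L_n(\bt_0)=\tilde L_n(\bt_n)+O_p(1)$. Choose $a$ as in the proof of Theorem~\ref{main}. Lemma~\ref{global} then shows that, with probability tending to one, both suprema in $D_n$ are attained in $B_n(a)$.

Near $\bt_0$, the sets $\Omega$ and $\Omega_0$ coincide with $\bt_0+\mathcal C$ and $\bt_0+\mathcal C_0$, where $\mathcal C$ and $\mathcal C_0$ are closed convex cones. Applying the argument for (\ref{proj}) to each, and then (\ref{lan}), gives
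\[
D_n\to\inf_{u\in\mathcal C_0}\|\bZ+\mu-u\|^2-\inf_{u\in\mathcal C}\|\bZ+\mu-u\|^2\quad\text{in distribution}.
\]
The squared distance from a vector $x$ to $\{u_j=0\}$ is $x_j^2/I^{jj}$, which gives $D^{(2)}$ for $H_0^{(2)}$. When $g_0=0$, the scores for $(\xi,g)$ are odd in $z$ and those for $(\omega,h)$ are even. Then $I_0$ is block diagonal, and each distance splits into two independent parts. This gives $D^{(1)}$ and $D^{(3)}$.

(b) By Theorem~\ref{main}, $\hat u=\sqrt n(\hth-\bt_n)=O_p(1)$. Put $\hat z_i=Q_{\hth}^{-1}(y_i)$ and $\tilde z_i=\tilde Q_{\hth}^{-1}(y_i)$. By Lemma~\ref{interp}, (\ref{zeta}) and the Lipschitz property of $q_n$,
\[
|s_{\hth}(\tilde z_i)-s_{\hth}(\hat z_i)|\le W(X_i)\,q_n(\hat z_i)\le W(X_i)\{q_n(X_i)+\delta_n|\hth-\bt_n|\}.
\]
The sum over $i$ is $O_p\{nV_n(c)+\sqrt n\,\delta_n\}=o_p(\sqrt n)$. Since $\sum_is_{\hth}(\hat z_i)=\nabla L_n(\hth)$, equation (\ref{score}) gives
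\[
\sqrt n(\check{\bt}_n-\bt_n)=\hat u+\{I_0^{-1}+o_p(1)\}\{I_0\bZ_n-I_0\hat u+o_p(1)\}=\bZ_n+o_p(1).
\]
So the coverage tends to $1-\alpha$ along every convergent sequence of true values. Uniformity on compact sets follows by passing to subsequences.
\end{proof}

\section*{References}

\refmark Bee, M., Hambuckers, J., Santi, F. \& Trapin, L. (2021), ``Testing a parameter restriction on the boundary for the g-and-h distribution: a simulated approach,'' {\it Computational Statistics}, 36, 2177-2200.

\refmark Chernoff, H. (1954), ``On the distribution of the likelihood ratio,'' {\it Annals of Mathematical Statistics}, 25, 573-578.

\refmark Griebel, M., Heiss, F., Oettershagen, J. \& Weiser, C. (2019), ``Maximum approximated likelihood estimation,'' arXiv:1908.04110.

\refmark Hill, B. M. (1963), ``The three-parameter lognormal distribution and Bayesian analysis of a point-source epidemic,'' {\it Journal of the American Statistical Association}, 58, 72-84.

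\refmark Hoaglin, D. C. (1985), ``Summarizing shape numerically: The $g$-and-$h$ distributions,'' in {\it Exploring Data Tables, Trends, and Shapes}, D. C. Hoaglin, F. Mosteller, J. W. Tukey (eds.), New York: Wiley.

\refmark Ketz, P. (2018), ``Subvector inference when the true parameter vector may be near or at the boundary,'' {\it Journal of Econometrics}, 207, 285-306.

\refmark Kristensen, D. \& Salani\'e, B. (2017), ``Higher-order properties of approximate estimators,'' {\it Journal of Econometrics}, 198, 189-208.

\refmark Ogden, H. E. (2017), ``On asymptotic validity of naive inference with an approximate likelihood,'' {\it Biometrika}, 104, 153-164.

\refmark Rayner, G. D. \& MacGillivray, H. L. (2002), ``Numerical maximum likelihood estimation for the g-and-k and generalized g-and-h distributions,'' {\it Statistics and Computing}, 12, 57-75.

\refmark Self, S. G. \& Liang, K. Y. (1987), ``Asymptotic properties of maximum likelihood estimators and likelihood ratio tests under nonstandard conditions,'' {\it Journal of the American Statistical Association}, 82, 605-610.

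\refmark Tsyawo, E. S. (2026), ``A grid-rate condition for valid uniform inference,'' arXiv:2605.12284.

\refmark Tukey, J. W. (1977), {\it Modern techniques in data analysis}, NSF-sponsored regional research conference, Southeastern Massachusetts University, North Dartmouth, MA.

\refmark van der Vaart, A. W. (1998), {\it Asymptotic Statistics}, Cambridge University Press.

\refmark Wong, W. H. \& Shen, X. (1995), ``Probability inequalities for likelihood ratios and convergence rates of sieve MLEs,'' {\it Annals of Statistics}, 23, 339-362.

\refmark Xu, G. \& Genton, M. G. (2015), ``Efficient maximum approximated likelihood inference for Tukey's $g$-and-$h$ distribution,'' {\it Computational Statistics and Data Analysis}, 91, 78-91.

\refmark Yan, Y. \& Genton, M. G. (2019), ``Non-Gaussian autoregressive processes with Tukey $g$-and-$h$ transformations,'' {\it Environmetrics}, 30, e2503.

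\end{document}
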